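\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Pa}{\Phi_{\rm ansatz}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
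\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\inv}{inv}

\title{Minimax-optimal distribution learning\\ via neural differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neural ODE models a probability density as the pullback of a reference density under the flow of a neural network. For $C^k$ densities on $[0,1]^d$ that are bounded below, Marzouk, Ren, Wang and Zech bounded the squared Hellinger risk of maximum likelihood in this model by a multiple of $n^{-2(k-1)/(2(k-1)+d+1)}\log n$. Whether the minimax rate $n^{-2k/(2k+d)}$ can be reached was left open. We prove that it can, with no logarithmic factor. For $k\ge2$ this holds for their estimator, with different values of its tuning parameters. More generally, likelihood maximization over sparse or fully connected networks of constant depth attains the exact minimax rate for every real smoothness $s>0$ and every dimension, also when the density may vanish. The number of weights used is of the smallest possible order, and a penalized version adapts to the smoothness at no cost in the rate. The proofs combine a stability estimate that is polynomial in the distortion of the flow, an explicit transport between spline densities, and a compressed network encoding of the resulting flux.
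\end{abstract}

\tableofcontents

\section{Introduction}

Continuous normalizing flows \cite{Chen18,FFJORD} describe a distribution through the differential equation
\begin{equation}\label{eq:ode}
\frac{d}{dt}X^f(x,t)=f(X^f(x,t),t),\qquad X^f(x,0)=x,\qquad t\in[0,1].
\end{equation}
The time-one map $T^f=X^f(\cdot,1)$ pulls a fixed reference density $\rho$ back to a density $p_f$, which can be both evaluated and sampled. When $f$ is a neural network, one speaks of a \emph{neural ODE}. Given independent observations $Z_1,\dots,Z_n$ from an unknown density $p_0$, the network is fitted by maximizing $\sum_i\log p_f(Z_i)$.

The statistical theory of this procedure was initiated by Marzouk, Ren, Wang and Zech \cite{MRWZ}. For a $C^k$ density on $D=[0,1]^d$ that is bounded away from zero, they obtained the Hellinger risk bound
\begin{equation}\label{eq:old}
\E\,h^2(p_{\hat f},p_0)\lesssim n^{-\frac{2(k-1)}{2(k-1)+d+1}}\log n .
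\end{equation}
Compared with the minimax rate $n^{-2k/(2k+d)}$, this loses one derivative, one dimension and a logarithm. Marzouk, Ren and Zech \cite[Section 7]{MRZ} ask whether neural ODEs can attain the minimax rate, and the gap is still recorded in the recent survey \cite[Section 5.2]{survey}. This paper removes all three losses.

\subsection{Results and contributions}

Our main result is Theorem \ref{thm:main}. Let $s>0$ be any real number and suppose that $\sqrt{p_0}$ is $s$-H\"older. This covers all $s$-H\"older densities that are bounded below. Then maximum likelihood over ReLU$^2$ networks of constant depth, with of order $n^{d/(2s+d)}/\log n$ weights, satisfies
\begin{equation}\label{eq:new}
\E\,h^2(p_{\hat f},p_0)\lesssim n^{-\frac{2s}{2s+d}} .
\end{equation}
The networks may be sparse or fully connected, and $\rho$ need not be a product density. If $s\ge2$ and $p_0$ is bounded below, \eqref{eq:new} holds for the very class of velocity fields used in \cite{MRWZ}. In general, we replace their uniform $W^{2,\infty}$ bound by either of two mild requirements: the Jacobians of the flow and their inverses are polynomially bounded in $n$, or the weights have $O(\log n)$ binary digits. If $p_0$ itself is $s$-H\"older and may vanish, the minimax rate is $n^{-s/(s+d)}$, and this rate is attained as well. A single penalized estimator achieves all these rates at once (Theorem \ref{thm:adapt}). Neither the rates nor the order of the number of weights can be improved (Proposition \ref{prop:lower}).

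Section \ref{sec:general} proves an oracle inequality for arbitrary classes of velocity fields, which extends the risk bound of \cite[Theorem 2.2]{MRWZ}. It measures complexity through $f$ and $\dv f$ only, and its dependence on the distortion of the flow is mild enough to allow polynomial growth. Section \ref{sec:Ck} shows that a bound on the divergence, added to the $C^k$ class of \cite{MRWZ}, already gives the minimax rate when $k>d/2$.

Section \ref{sec:NN} treats neural networks. The main idea is to approximate the density \emph{before} constructing a transport. We replace $p_0$ and $\rho$ by splines and connect these by an explicit flow. Its flux consists of exact antiderivatives of the splines, so no derivative is lost. Time enters only through an explicit formula, so no dimension is added. Finally, after rounding, a spline with $N$ coefficients carries only $O(N)$ bits. We show that the spline and its flux can be evaluated exactly by a network with $O(N/\log N)$ weights. This gain cancels the logarithm in the entropy of the network class.

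\subsection{Related work}

The closest work is \cite{MRWZ}, whose model and network ansatz we adopt; theorem numbers refer to its arXiv version. Approximation rates for straight-line flows are given in \cite{MRZ}, and learnability of neural ODEs with Runge--Kutta integration is proved in \cite{EGR}. Minimax rates for likelihood-based triangular maps, without an ODE, are due to Wang and Marzouk \cite{WM}. For diffusion models and flow matching, optimal or nearly optimal rates are known in various settings \cite{Oko,CaiLi,KunkelTrabs,GaoJiao}. Those methods fit a prescribed score or velocity field and do not maximize the likelihood of the flow.

Dividing a flux by a linearly interpolated density is Moser's device \cite{Moser}, used for neural ODEs in \cite{EGR,GR}. Moving one coordinate at a time goes back to Knothe and Rosenblatt. That the extra diagonal regularity of triangular maps \cite{WM} might recover the lost derivative was suggested in \cite[Remark 4.9]{MRWZ}; Section \ref{sec:Ck} carries this out.

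A logarithmic gain in network approximation was found by Yarotsky \cite{Yarotsky}, who reused a small dictionary of local patterns; see also \cite{SYZ}. The idea is akin to Lupanov's circuit construction \cite{Lupanov}, and coding a smooth function by rounded differences is due to Kolmogorov and Tikhomirov \cite{KT}. For regression, rates for fully connected networks were obtained in \cite{KohlerLanger}, and logarithm-free rates by Ou and B\"olcskei \cite{OB}, Li, Shen, Yang and Zhang \cite{LSYZ}, and Nagler \cite{Nagler}. These results approximate function values. A flow needs more: its likelihood involves derivatives, and its flux involves partial integrals of the density. Our encoding is exact on the whole cube and provides both.

\section{General ODE-based density estimators}\label{sec:general}

\subsection{Notation}

Let $D=[0,1]^d$ and $\Omega=D\times[0,1]$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The $C^k$ and $W^{k,\infty}$ norms are maxima over components and partial derivatives of order at most $k$. For $s>0$ and $k=\lceil s\rceil-1$, the H\"older norm $\|g\|_{\cC^s}$ is the maximum of $\|g\|_{C^k}$ and the $(s-k)$-H\"older constants of the derivatives of order $k$. For integer $s$, a $C^s$ bound thus implies a $\cC^s$ bound. For $\gamma\in\{1,2\}$ put
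\[
\cH_\gamma(s,M)=\{p\text{ a probability density on }D:\ \|p^{1/\gamma}\|_{\cC^s(D)}\le M\}.
\]
If $p\in\cH_1(s,M)$ and $p\ge\kappa>0$, then $p\in\cH_2(s,M')$ for some $M'=M'(d,s,M,\kappa)$.

Let $h(p,q)=\|\sqrt p-\sqrt q\|_{L^2(D)}$ and $\KL(p\|q)=\int p\log(p/q)$. If $p\le aq$, then
\begin{equation}\label{eq:KL}
\KL(p\|q)\le\int\frac{(p-q)^2}{q}\le(1+\sqrt a)^2h^2(p,q).
\end{equation}
Finally, $H(\cF,\|\cdot\|,\tau)$ is the logarithm of the least number of $\tau$-balls that cover $\cF$. Throughout, $n\ge2$.

\subsection{Nonparametric density estimation via ODEs}

The following assumption is in force in the whole paper.

\begin{assumption}
The reference density $\rho$ is Lipschitz continuous and strictly positive on $D$.
\end{assumption}

Let $\cV$ be the set of $f\in C^1(\Omega,\R^d)$ with $f_i(x,t)=0$ whenever $x_i\in\{0,1\}$. For $f\in\cV$, each $X^f(\cdot,t)$ is a $C^1$ diffeomorphism of $D$ \cite[Lemma 2.1]{MRWZ}. By Liouville's formula, the pullback density $p_f=(T^f)^\sharp\rho=\rho(T^f)\det\nabla T^f$ satisfies
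\begin{equation}\label{eq:liouville}
\log p_f(x)=\log\rho(T^f(x))+\int_0^1(\dv f)(X^f(x,t),t)\,dt .
\end{equation}
Put $\cJ(f)=\sum_{i=1}^n\log p_f(Z_i)$. An \emph{ODE-MLE} over $\cF\subseteq\cV$ is any measurable choice of $\hat f\in\cF$ with $\cJ(\hat f)\ge\sup_{\cF}\cJ-1$. Exact maximizers are included.

We define the \emph{distortion} of $f\in\cV$ by
\[
\Lambda(f)=\sup_{(x,t)\in\Omega}\max\big\{\|\nabla_xX^f(x,t)\|,\ \|(\nabla_xX^f(x,t))^{-1}\|\big\}.
\]
Gr\"onwall's inequality gives $\Lambda(f)\le\exp(\sup_\Omega\|\nabla_xf\|)$, but the distortion can be far smaller than this. For $R\ge1$ let
\[
\cV(R)=\Big\{f\in\cV:\ \Lambda(f)\le R,\ \ \sup_t\Lip(\nabla_xf(\cdot,t))\le R\Big\}.
\]
We compare velocity fields in the norm
\[
\|f\|_{\dv}=\int_0^1\sup_{x\in D}\big(|f(x,t)|+|\dv f(x,t)|\big)\,dt .
\]

\subsection{Main convergence result}

Let $C_\rho=2\Lip(\log\rho)+2d+1$. For $\cF\subseteq\cV(R)$ define
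\[
I(\cF,R,\delta)=\delta+\int_0^\delta H^{1/2}\Big(\cF,\|\cdot\|_{\dv},\frac{\min\{\tau,1\}}{4C_\rho R^5}\Big)\,d\tau .
\]

\begin{theorem}[Oracle inequality for ODE-MLEs]\label{thm:general}
There are absolute constants $\lambda_0,C\ge1$ with the following property. Let $\cF_j\subseteq\cV(R_j)$ be countably many nonempty classes, and let $\delta_j>0$, $\Delta_j\ge0$ and $\pen(j)$ satisfy
\begin{equation}\label{eq:cond}
I(\cF_j,R_j,\delta_j)\le\sqrt n\,\delta_j^2,\qquad\sum_je^{-\Delta_j}\le1,\qquad\pen(j)\ge\lambda_0(n\delta_j^2+\Delta_j).
\end{equation}
Let $\hat f_j$ be an ODE-MLE over $\cF_j$, and let $\hat f=\hat f_{\hat\jmath}$, where $\hat\jmath$ maximizes $\cJ(\hat f_j)-\pen(j)$. Then, for every density $p_0$ on $D$,
\[
\E\,h^2(p_{\hat f},p_0)\le C\inf_j\Big(\inf_{f\in\cF_j}\KL(p_0\|p_f)+\frac{\pen(j)}n\Big).
\]
In particular, if $\cF\subseteq\cV(R)$ and $I(\cF,R,\delta)\le\sqrt n\delta^2$, every ODE-MLE over $\cF$ satisfies
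\begin{equation}\label{eq:single}
\E\,h^2(p_{\hat f},p_0)\le C\lambda_0\Big(\inf_{f\in\cF}\KL(p_0\|p_f)+\delta^2\Big).
\end{equation}
\end{theorem}

\begin{remark}
Under the assumptions of \cite[Theorem 2.2]{MRWZ}, both $R$ and $p_0/p_f$ are bounded by constants. Since $\|f\|_{\dv}\le2d\|f\|_{C^1(\Omega)}$, their bound on the mean squared error follows from \eqref{eq:KL} and \eqref{eq:single}. So a norm weaker than $C^1$ suffices, as asked in \cite[Remark 2.3]{MRWZ}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}

The statistical input is a theorem of Massart. For a class $\cP$ of densities, let $H_B(\cP,\tau)$ be the logarithm of the least number of brackets $[p^-,p^+]$ with $\|\sqrt{p^+}-\sqrt{p^-}\|_{L^2}\le\tau$ that cover $\cP$.

\begin{theorem}[{\cite[Theorem 7.11]{Massart}}]\label{thm:massart}
There are absolute constants $\lambda_0,C\ge1$ with the following property. Let $\cP_j$ be countably many classes of positive continuous densities on $D$. Let $\phi_j$ be positive and nondecreasing on $(0,\infty)$, with $\phi_j(\delta)/\delta$ nonincreasing and $\int_0^\delta H_B^{1/2}(\cP_j,\tau)\,d\tau\le\phi_j(\delta)$. Suppose that $\phi_j(\delta_j)\le\sqrt n\delta_j^2$, and that $\Delta_j$ and $\pen(j)$ are as in \eqref{eq:cond}. Let $\hat p_j$ maximize $\sum_i\log p(Z_i)$ over $\cP_j$ up to an error of $1$. Then a maximizer $\hat\jmath$ of $\sum_i\log\hat p_j(Z_i)-\pen(j)$ exists almost surely, and for every density $p_0$,
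\[
\E\,h^2(\hat p_{\hat\jmath},p_0)\le C\inf_j\Big(\inf_{p\in\cP_j}\KL(p_0\|p)+\frac{\pen(j)+1}n\Big).
\]
\end{theorem}

The separability hypothesis in \cite{Massart} holds here because the log-densities lie in the separable space $C(D)$. The analytic input is the next lemma, proved in Appendix \ref{app:flows}.

\begin{lemma}[Polynomial stability]\label{lem:stab}
Let $f\in\cV(R)$ and $g\in\cV$ satisfy $\eta:=\|f-g\|_{\dv}\le R^{-5}/5$. Then
\[
\|\log p_f-\log p_g\|_\infty\le C_\rho R^3\eta .
\]
If moreover $\sup_\Omega\|\nabla_xf-\nabla_xg\|\le R^{-2}/5$, then $\Lambda(g)\le2R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\cP_j=\{p_f:f\in\cF_j\}$ and $0<\tau\le1$. Cover $\cF_j$ by balls of radius $\tau/(4C_\rho R_j^5)$, and pick an element $g\in\cF_j$ in each. By Lemma \ref{lem:stab}, every $f\in\cF_j$ in the same ball satisfies $e^{-\tau/2}p_g\le p_f\le e^{\tau/2}p_g$. This bracket has size $2\sinh(\tau/4)\le\tau$. Hence $\phi_j=I(\cF_j,R_j,\cdot)$ bounds the bracketing integral of $\cP_j$. It has the required monotonicity because its integrand is nonincreasing. Now apply Theorem \ref{thm:massart}, noting that \eqref{eq:cond} forces $\pen(j)\ge1$. For a single class the penalty does not affect the estimator, which gives \eqref{eq:single}.
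\end{proof}

\section{Results for $C^k$ velocity fields}\label{sec:Ck}

\subsection{Moving one coordinate at a time}

For a positive density $p$ on $D$ and $0\le i\le d$, let $p^{(i)}$ be the result of integrating out $x_1,\dots,x_i$. We regard it as a density on $D$, so that $p^{(0)}=p$ and $p^{(d)}=1$. Two positive densities $p,\tilde\rho$ are then linked by the chain
\begin{equation}\label{eq:chain}
(\pi_0,\dots,\pi_{2d})=\big(p^{(0)},\dots,p^{(d-1)},1,\tilde\rho^{(d-1)},\dots,\tilde\rho^{(0)}\big).
\end{equation}
Put $i(l)=\min\{l,2d+1-l\}$. The densities $\pi_{l-1}$ and $\pi_l$ have equal integrals along every line in the coordinate direction $e_{i(l)}$.

Suppose that $\xi_l\in\cV$ has a time-one map that pushes $\pi_{l-1}$ forward to $\pi_l$. Let $\beta\in C^2(\R)$ be nondecreasing, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Set $\beta_l(t)=\beta(2dt-l+1)$ and
\begin{equation}\label{eq:concat}
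f(x,t)=\sum_{l=1}^{2d}\beta_l'(t)\,\xi_l(x,\beta_l(t)).
\end{equation}
The flow of $f$ runs through the flows of $\xi_1,\dots,\xi_{2d}$ in turn. Hence $(T^f)^\sharp\tilde\rho=p$.

\subsection{Convergence theorem}

For an integer $k\ge1$, let
\[
\cF_{\dv}(r)=\{f\in\cV:\ \|f\|_{C^k(\Omega)}+\|\dv f\|_{C^k(\Omega)}\le r\}.
\]
Without the divergence term, this is the class of \cite[Theorem 3.2]{MRWZ}. That theorem requires $k>(d+3)/2$ and gives every exponent smaller than the one in \eqref{eq:old}.

\begin{theorem}\label{thm:Ck}
Let $k>d/2$, $\rho\in C^k(D)$ and $M,\kappa>0$. For every sufficiently large fixed $r$ there is a constant $C$ such that any ODE-MLE over $\cF_{\dv}(r)$ satisfies
\[
\E\,h^2(p_{\hat f},p_0)\le Cn^{-\frac{2k}{2k+d}}
\]
for all densities $p_0\ge\kappa$ with $\|p_0\|_{C^k(D)}\le M$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The model contains $p_0$.} Use \eqref{eq:chain} with $p=p_0$ and $\tilde\rho=\rho$. For $l\le d$ let $a=p^{(l-1)}/p^{(l)}$, and let $Y$ be the map that replaces $x_l$ by $\int_0^{x_l}a\,dx_l$. Then $Y$ pushes $\pi_{l-1}$ forward to $\pi_l$. The function $a$ is bounded below and bounded in $C^k$. So the maps $Y_u=(1-u)\mathrm{id}+uY$, $u\in[0,1]$, are diffeomorphisms of $D$, and $(x,u)\mapsto Y_u^{-1}(x)$ is bounded in $C^k(\Omega)$ by the inverse function theorem. They form the flow of
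\[
\xi_l(\cdot,u)=(Y-\mathrm{id})\circ Y_u^{-1}\in\cV,\qquad\text{where}\quad\dv\xi_l(\cdot,u)=\frac{a-1}{1-u+ua}\circ Y_u^{-1}.
\]
Both expressions are bounded in $C^k(\Omega)$. For $l>d$, reverse time in the corresponding fields for $\rho$. With $\beta\in C^\infty$, the field \eqref{eq:concat} belongs to $\cF_{\dv}(r)$ for large $r$, and $p_f=p_0$.

\textbf{Step 2: Entropy.} The variational equations of order at most $k$ and Gr\"onwall's inequality bound $\|X^f(\cdot,t)\|_{C^k(D)}$ uniformly over $f\in\cF_{\dv}(r)$ and $t$. By \eqref{eq:liouville}, the functions $\log p_f$ lie in a fixed ball of $C^k(D)$. This ball has sup-norm entropy $O(\tau^{-d/k})$ \cite{KT}. Forming brackets as in the proof of Theorem \ref{thm:general}, we may apply Theorem \ref{thm:massart} to a single class with $\phi(\delta)=C(\delta+\delta^{1-d/(2k)})$. The bias vanishes by Step 1, and $\delta^2\asymp n^{-2k/(2k+d)}$ is admissible.
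\end{proof}

\section{Neural ODEs: minimax rates for neural network velocity fields}\label{sec:NN}

Let $\sigma(y)=\max\{y,0\}^2$, applied coordinatewise. A \emph{network} of depth $L$ and width $W$ is a map $\mathcal A_L\circ\sigma\circ\mathcal A_{L-1}\circ\dots\circ\sigma\circ\mathcal A_1$, where the $\mathcal A_l$ are affine and all intermediate dimensions are at most $W$. Its \emph{weights} are the entries of the matrices and bias vectors.

\begin{definition}[Ansatz space of \cite{MRWZ}]
For $B\ge1$, the class $\Pa(L,W,S,B)\subseteq\cV$ consists of the fields
\[
f_i(x,t)=x_i(1-x_i)\,g_i(x,t),\qquad i=1,\dots,d,
\]
where $g:\R^{d+1}\to\R^d$ is a network of depth $L$ and width $W$ with at most $S$ nonzero weights, all in $[-B,B]$. We write $\Pa(L,W)$ for the fully connected class with $B=1$, in which $S$ is the total number of weights. This number is at most $L(W+d+1)^2$.
\end{definition}

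\subsection{Metric entropy rates}

\begin{lemma}\label{lem:entropy}
Let $\Gamma=(17(W+d+1)B)^{2^L}$. For $f\in\Pa(L,W,S,B)$, both $f$ and $\nabla f$ are $\Gamma$-Lipschitz, jointly in $(x,t)\in\Omega$ and the weight vector. The underlying network has $W^{2,\infty}(\Omega)$ norm at most $\Gamma$. For $0<\tau\le1$,
\[
H(\Pa(L,W,S,B),\|\cdot\|_{\dv},\tau)\le S\log(\Gamma^5/\tau).
\]
\end{lemma}

\begin{proof}
For a scalar function $F$ of $(x,t)$ and the weight vector $\vartheta\in[-B,B]^P$, let $\|F\|_*=\max\{\sup|F|,\Lip F,\Lip\nabla F\}$. Then $\|FG\|_*\le4\|F\|_*\|G\|_*$ and $\|\sigma(F)\|_*\le4\|F\|_*^2$. Let $a_l\ge1$ bound this norm for the outputs of the $l$-th affine map, and put $\Gamma_0=17(W+d+1)B$. We can take $a_1=\Gamma_0$ and $a_{l+1}=16WBa_l^2+B\le\Gamma_0a_l^2$. Thus $a_L\le\Gamma/\Gamma_0$. Multiplication by $x_i(1-x_i)$ costs a factor $8$, and $8\sqrt d\le\Gamma_0$. This proves the first two claims.

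Consequently $\|f_\vartheta-f_{\vartheta'}\|_{\dv}\le2d\Gamma|\vartheta-\vartheta'|$. There are at most $(P+1)^S\le\Gamma^S$ possible supports of $\vartheta$. For each, a grid of mesh $\tau/(2d\Gamma\sqrt P)$ gives a $\tau$-net with at most $(\Gamma^4/\tau)^S$ points.
\end{proof}

\begin{corollary}\label{cor:variance}
Let $\cF\subseteq\Pa(L,W,S,B)$ satisfy $\Lambda(f)\le R$ for all $f\in\cF$. Then $\cF\subseteq\cV(R\Gamma)$, and $I(\cF,R\Gamma,\delta)\le\sqrt n\delta^2$ holds for
\[
\delta^2=C_1\,\frac{2^LS\log(nWBR)}{n},\qquad C_1=C_1(d,\rho).
\]
\end{corollary}

\begin{proof}
The square of the integrand in $I$ is at most $S\log(4C_\rho R^5\Gamma^{10})+S\log_+(1/\tau)$. For $\delta\ge n^{-1/2}$ we have $\int_0^\delta\sqrt{\log_+(1/\tau)}\,d\tau\le\delta(1+\sqrt{\log n})$. The claim follows.
\end{proof}

\subsection{Approximation theory}

The factor $\log W$ in the next theorem is what removes the logarithm from the statistical rate.

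\begin{theorem}\label{thm:approx}
Let $s>0$, $M\ge1$, $\gamma\in\{1,2\}$ and $\rho\in\cC^s(D)$. There are constants $L_0,W_0,A_*,C$, depending only on $d,s,M,\rho$, such that the following holds. For all $L\ge L_0$, $W\ge W_0$ and $p_0\in\cH_\gamma(s,M)$, there is $f^*\in\Pa(L,W)$ with
\[
\Lambda(f^*)\le W^{A_*},\qquad\KL(p_0\|p_{f^*})\le C\,(W^2\log W)^{-\gamma s/d}.
\]
If in addition $p_0\ge\kappa>0$, $j\in\{1,2\}$ and $j\le s$, then $\|f^*\|_{W^{j,\infty}(\Omega)}\le r_0=r_0(d,s,M,\rho,\kappa)$.
\end{theorem}

In the rest of this subsection and in Appendix \ref{app:NN}, constants $C$ depend only on $d,s,M,\rho$. Let $w$ be a large integer and put
\[
J=\lfloor(w^2\log w)^{1/d}\rfloor,\qquad\eps=J^{-s},\qquad m=\max\{4,\lceil s\rceil+1\}.
\]
Let $b\in C^2(\R)$ be the cardinal B-spline of degree $m-1$ with support $[0,m]$, and let $\mathbf b(y)=\prod_ib(y_i)$. We write $\Delta_1$ for the forward difference of an array in its first index. The proof uses three lemmas, whose proofs are in the appendices.

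\begin{lemma}[Rounded splines]\label{lem:spline}
Let $q\ge0$ and $\|q\|_{\cC^s(D)}\le M$. There are integers $z_\nu$, $\nu\in\Z^d$, with $|z_\nu|\le CJ^s$ and $|\Delta_1^mz_\nu|\le C$, such that $\tilde q(x)=\eps\sum_\nu z_\nu\mathbf b(Jx-\nu)$ satisfies
\[
q+\eps\le\tilde q\le q+C\eps\ \text{ on }D,\qquad\|\tilde q\|_{C^j(D)}\le CJ^{\max\{j-s,0\}}\quad(j=1,2).
\]
\end{lemma}

Given a chain \eqref{eq:chain}, define the flux $v_l$, the interpolated density $\pi_{l,u}$ and the field $\xi_l$ by
\begin{equation}\label{eq:flux}
v_l(x)=\int_0^{x_{i(l)}}(\pi_{l-1}-\pi_l)\,dx_{i(l)},\qquad\pi_{l,u}=(1-u)\pi_{l-1}+u\pi_l,\qquad\xi_l(\cdot,u)=\frac{v_l}{\pi_{l,u}}\,e_{i(l)} .
\end{equation}
Let $f^\circ$ be the field \eqref{eq:concat} formed from these $\xi_l$ and $\beta(t)=30\int_0^t\sigma(u)\sigma(1-u)\,du$.

\begin{lemma}[Exact transport]\label{lem:transport}
Let $j\in\{1,2\}$ and $\Theta\ge1$. Let $p,\tilde\rho\in C^2(D)$ be densities that are bounded below by $1/\Theta$ and have $C^j$ norm at most $\Theta$. Then $f^\circ\in\cV$ and
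\[
(T^{f^\circ})^\sharp\tilde\rho=p,\qquad\Lambda(f^\circ)\le C\Theta^{4d},\qquad\|f^\circ\|_{W^{j,\infty}(\Omega)}\le C\Theta^6 .
\]
\end{lemma}

Call a map \emph{representable} if, on its domain, it coincides with a network of depth at most $C$ and width at most $Cw$ whose weights are bounded by $w^C$. Bounded numbers of sums, products and compositions preserve this property, and every fixed $C^1$ piecewise polynomial of one variable has it; see Appendix \ref{app:NN}. One such function is the smooth step
\[
\theta(y)=2\sigma(y)-4\sigma(y-\tfrac12)+2\sigma(y-1),
\]
which increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$.

\begin{lemma}[Compression]\label{lem:compress}
Let $\tilde q$ be as in Lemma \ref{lem:spline}, $\gamma\in\{1,2\}$ and $p=\tilde q^\gamma/\int_D\tilde q^\gamma$, where $\int_D\tilde q^\gamma\ge1$. Then the functions $p^{(i-1)}$ and $\int_0^{x_i}p^{(i-1)}\,dx_i$ are representable on $D$ for $i=1,\dots,d$.
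\end{lemma}

Note that $\tilde q$ has of order $w^2\log w$ coefficients on $D$, while these networks have only $O(w^2)$ weights.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
\textbf{Step 1: Spline densities.} Apply Lemma \ref{lem:spline} to $q=p_0^{1/\gamma}$. Put $\zeta=\int_D\tilde q^\gamma\in[1,C]$ and $p=\tilde q^\gamma/\zeta$. We have $\|\sqrt{p_0}-\tilde q^{\gamma/2}\|_\infty\le C\eps^{\gamma/2}$. By the triangle inequality, the same bound holds for $\sqrt\zeta-1=\|\sqrt p-\tilde q^{\gamma/2}\|_{L^2}$. Therefore
\begin{equation}\label{eq:p}
p_0\le Cp,\qquad h^2(p_0,p)\le C\eps^\gamma .
\end{equation}
Apply Lemma \ref{lem:spline} also to $\rho$, and normalize the resulting spline to a density $\tilde\rho$. Since $\rho$ is bounded below, $|\log(\rho/\tilde\rho)|\le C\eps$.

We have $p,\tilde\rho\ge\eps^2/C$, and their $C^2$ norms are at most $CJ^2$. So Lemma \ref{lem:transport} applies with $j=2$ and $\Theta\le w^C$. It gives $f^\circ\in\cV(R)$ for some $R\le w^C$. Moreover $p_{f^\circ}=p\cdot(\rho/\tilde\rho)\circ T^{f^\circ}$, so
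\begin{equation}\label{eq:pcirc}
|\log(p_{f^\circ}/p)|\le C\eps .
\end{equation}
Under the additional hypotheses of the theorem, Lemma \ref{lem:transport} also applies with the given $j$ and a constant $\Theta$. Then $\|f^\circ\|_{W^{j,\infty}}$ is bounded independently of $w$.

\textbf{Step 2: The boundary factor.} By Lemma \ref{lem:compress}, all $\pi_l$ and $v_l$ are representable. Fix $l$ and write $y=x_{i(l)}$. As a function of $y$, the flux $v_l$ vanishes at $0$ and $1$. It is a polynomial of degree less than $2m$ on each of $[0,1/J]$ and $[1-1/J,1]$. Let $Q_0$ be the polynomial in $y$ that equals $v_l/y$ on the first interval. Let $Q_1$ be the one that equals $v_l/(1-y)$ on the second.

Lagrange interpolation at the nodes $k/(2mJ)$, $1\le k<2m$, expresses $Q_0$ through $2m-1$ values of $v_l$ with $y$ frozen. The multipliers are polynomials in $y$ with coefficients at most $w^C$. Hence $Q_0$ is representable, and likewise $Q_1$. Set
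\begin{align*}
U_l&=v_l+\sigma(1/J-y)\,Q_0+\sigma(y-1+1/J)\,Q_1,\\
E_l&=y(1-y)+\sigma(1/J-y)\,(1-y)+\sigma(y-1+1/J)\,y .
\end{align*}
Comparing terms gives $y(1-y)U_l=E_lv_l$, and $E_l\ge1/(8J^2)$. With $N_l(x,t)=E_l(x)\pi_{l,\beta_l(t)}(x)$ we obtain
\begin{equation}\label{eq:quot}
f^\circ=\sum_{l=1}^{2d}x_{i(l)}(1-x_{i(l)})\,\beta_l'\,\frac{U_l}{N_l}\,e_{i(l)} .
\end{equation}
Here $\beta_l'$, $U_l$ and $N_l$ are representable, and $w^{-C_2}\le N_l\le w^{C_2}$ for a constant $C_2$.

\textbf{Step 3: Division.} The points $y_k=w^{-C_2}(1+w^{-1/2})^k$ exceed $w^{C_2}$ after $K\le C\sqrt w\log w\le Cw$ steps. Thus
\[
\inv(y)=\frac1{y_0}+\sum_{k=1}^K\Big(\frac1{y_k}-\frac1{y_{k-1}}\Big)\,\theta\Big(\frac{y-y_{k-1}}{y_k-y_{k-1}}\Big)
\]
is representable. On $[y_{k-1},y_k]$ it takes values in $[1/y_k,1/y_{k-1}]$. Hence $G_l=1-N_l\inv(N_l)$ satisfies $|G_l|\le w^{-1/2}$ on $\Omega$. For an integer $a\ge2$, define $f^*$ by replacing $1/N_l$ in \eqref{eq:quot} with
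\[
\inv(N_l)\sum_{k=0}^{a-1}G_l^k=\frac{1-G_l^a}{N_l}.
\]
By Lemma \ref{lem:entropy}, the functions $U_l,N_l,G_l$ have $W^{2,\infty}(\Omega)$ norm at most $w^C$, with $C$ independent of $a$. The product rule gives
\[
\|f^*-f^\circ\|_{W^{2,\infty}(\Omega)}\le a^2w^{C-(a-2)/2}.
\]
Fix $a$ so large that the right-hand side is at most $\eps R^{-5}/(10d)$ for all large $w$. Then $f^*_i=x_i(1-x_i)g_i$ with $g$ representable. The $W^{j,\infty}$ bound of Step 1 carries over to $f^*$. Lemma \ref{lem:stab} gives $\Lambda(f^*)\le2R$ and $|\log(p_{f^*}/p_{f^\circ})|\le C\eps$. Together with \eqref{eq:p} and \eqref{eq:pcirc}, this yields $p_0\le Cp_{f^*}$ and $h^2(p_0,p_{f^*})\le C\eps^\gamma$. By \eqref{eq:KL}, $\KL(p_0\|p_{f^*})\le C\eps^\gamma$.

\textbf{Step 4: Normalizing the weights.} Let the network $g$ have depth $L'\le C$ and weights bounded by $B'\in[1,w^C]$. Put $\lambda_1=1/(2B')$ and $\lambda_{l+1}=\lambda_l^2/(2B')$. Divide every matrix by $2B'$, and multiply the $l$-th bias vector by $\lambda_l$. Since $\sigma$ is $2$-homogeneous, the new network computes $\lambda_{L'}g$. Its weights are at most $1/2$, and $\lambda_{L'}\ge w^{-C}$. Now use the identity
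\[
2y=\sigma(y+\tfrac12)+\sigma(-y-\tfrac12)-\sigma(y-\tfrac12)-\sigma(\tfrac12-y).
\]
A further hidden layer, with $w$ copies of these four units for each output coordinate, multiplies the output by any prescribed factor in $[0,w]$. Its incoming weights are at most $1$, its outgoing weights are at most $1/2$, and the new output bias is zero. A bounded number of such layers restores $g$, and layers with factor $1$ increase the depth at will. So $f^*\in\Pa(L,Cw)$ for all $L\ge L_0$. Taking $w=\lfloor W/C\rfloor$ completes the proof.
\end{proof}

\subsection{Statistical convergence rates for neural ODEs}

\begin{theorem}[Exact minimax rates]\label{thm:main}
Let $d\ge1$, $s>0$, $M\ge1$, $\gamma\in\{1,2\}$ and $\rho\in\cC^s(D)$. Put $K_n=n^{d/(\gamma s+d)}/\log n$. Fix a depth $L\ge L_0$, with $L_0$ from Theorem \ref{thm:approx}, and a constant $C_0\ge1$. Suppose that
\[
K_n/C_0\le S\le C_0K_n,\qquad\sqrt{K_n}/C_0\le W\le n^{C_0},\qquad1\le B\le n^{C_0}.
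\]
Let $\cF$ be the set of all $f\in\Pa(L,W,S,B)$ that satisfy one of the following constraints, where $A\in\N$ and $r$ are sufficiently large constants:
\begin{enumerate}
\item[(a)] $\Lambda(f)\le n^A$;
\item[(b)] all weights lie in $n^{-A}\Z$;
\item[(c)] $\|f\|_{W^{j,\infty}(\Omega)}\le r$, for some fixed $j\in\{1,2\}$ with $j\le s$.
\end{enumerate}
Then every ODE-MLE over $\cF$ satisfies
\[
\E\,h^2(p_{\hat f},p_0)\le Cn^{-\frac{\gamma s}{\gamma s+d}} .
\]
In cases (a) and (b) this holds for all $p_0\in\cH_\gamma(s,M)$. In case (c) it holds for those $p_0\in\cH_\gamma(s,M)$ with $p_0\ge\kappa$, where $\kappa>0$ is fixed. The constant $C$ does not depend on $n$ or $p_0$.
\end{theorem}

Fully connected networks of width $W\asymp\sqrt{K_n}$ are admissible, as are sparse networks with $W\asymp S\asymp K_n$. Case (c) with $j=2$ is the class $\cF_{\rm NN}(L,W,S,B,r)$ of \cite[Theorem 4.8]{MRWZ}. Their target densities lie in $\cH_2(k,M)$ for some $M$. Taking $\gamma=2$ and $s=k\ge2$ therefore gives the rate $n^{-2k/(2k+d)}$ for their estimator. For $k=1$, where \eqref{eq:old} does not tend to zero, one can use (a), (b), or (c) with $j=1$.

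\begin{proof}
Since $h^2\le2$, we may assume that $n$ is large.

\textbf{Step 1: Approximation error.} Let $W'=\lfloor c\sqrt{K_n}\rfloor$, with $c>0$ so small that $W'\le\min\{W,n\}$ and $L(W'+d+1)^2\le S$. Then $\Pa(L,W')\subseteq\Pa(L,W,S,B)$. Theorem \ref{thm:approx} gives $f^*\in\Pa(L,W')$ with
\[
\KL(p_0\|p_{f^*})\le C(K_n\log K_n)^{-\gamma s/d}\le Cn^{-\frac{\gamma s}{\gamma s+d}} .
\]
It satisfies (a) if $A\ge A_*$. For $p_0\ge\kappa$ it satisfies (c) if $r\ge r_0$.

For (b), round the weights of $f^*$ towards zero to multiples of $n^{-A}$, and call the result $f^{**}$. By Lemma \ref{lem:entropy}, $f^*\in\cV(n^{C_3})$ and $\|f^*-f^{**}\|_{\dv}\le n^{C_3-A}$, with $C_3$ independent of $A$. For large $A$, Lemma \ref{lem:stab} gives $|\log(p_{f^*}/p_{f^{**}})|\le1/n$. So rounding adds at most $1/n$ to the Kullback--Leibler divergence.

\textbf{Step 2: Stochastic error.} In case (a) the distortion is at most $n^A$, and in case (c) it is at most $e^{dr}$. By Corollary \ref{cor:variance}, we may use \eqref{eq:single} with
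\[
\delta^2\le C\,\frac{K_n\log n}{n}=Cn^{-\frac{\gamma s}{\gamma s+d}} .
\]
In case (b) the class is finite, with $\log|\cF|\le S\log(\Gamma(2Bn^A+1))\le CK_n\log n$. Theorem \ref{thm:massart}, with $\phi(\delta)=\delta(1+\sqrt{\log|\cF|})$, gives the same bound. Adding the two errors proves the theorem.
\end{proof}

The architecture can also be selected from the data. For $(L,W,R)\in\N^3$ let
\[
\cF_{L,W,R}=\{f\in\Pa(L,W):\Lambda(f)\le R\},\qquad\pen(L,W,R)=\lambda\,L2^LW^2\log(nWR).
\]

\begin{theorem}[Adaptation]\label{thm:adapt}
Let $\rho\in C^\infty(D)$ and fix $\lambda\ge\lambda_1$, where $\lambda_1$ depends only on $d$ and $\rho$. Let $\hat f$ be the penalized estimator of Theorem \ref{thm:general} over the classes $\cF_{L,W,R}$. Then, simultaneously for all $s>0$, $M\ge1$ and $\gamma\in\{1,2\}$,
\[
\sup_{p_0\in\cH_\gamma(s,M)}\E\,h^2(p_{\hat f},p_0)\le C(d,s,M,\rho,\lambda)\,n^{-\frac{\gamma s}{\gamma s+d}} .
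\]
\end{theorem}

\begin{proof}
Take $\Delta_{L,W,R}=L+W+2\log(2R)$, so that $\sum e^{-\Delta}\le1$. By Corollary \ref{cor:variance}, condition \eqref{eq:cond} holds once $\lambda_1$ is large enough. Evaluate the infimum in Theorem \ref{thm:general} at $L=L_0$, $W=\lceil\sqrt{K_n}\rceil$ and $R=\lceil W^{A_*}\rceil$, and apply Theorem \ref{thm:approx}.
\end{proof}

Finally, we check that these results are sharp. Part (i) below is classical; see \cite{Tsybakov}, and \cite{Birge} for the effect of vanishing densities on Hellinger rates.

\begin{proposition}\label{prop:lower}
Let $M$ be sufficiently large in terms of $d$ and $s$.
\begin{enumerate}
\item[(i)] Every estimator has maximal risk at least $cn^{-\gamma s/(\gamma s+d)}$ over $\cH_\gamma(s,M)$. For $\gamma=2$, this remains true under the restriction $p_0\ge1/2$.
\item[(ii)] Suppose that an estimator with values in $\{p_f:f\in\Pa(L,W,S,B),\ \Lambda(f)\le R\}$ has maximal risk $O(n^{-\gamma s/(\gamma s+d)})$ over $\cH_\gamma(s,M)$. If $L$ is fixed and $W,B,R$ grow at most polynomially in $n$, then $S\ge cK_n$ for large $n$.
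\end{enumerate}
\end{proposition}

\begin{proof}
Take a nonzero $\varphi\in C_c^\infty((0,1)^d)$ with $|\varphi|\le1$ and $\int\varphi=0$. For $N\in\N$ and $\eta=cN^{-s}$ with $c$ small, let
\[
p_\omega(x)=g(x)+\eta\sum_{\nu\in\{0,\dots,N-1\}^d}\omega_\nu\,\varphi(2Nx-\nu),\qquad\omega_\nu\in\{-1,1\}.
\]
For $\gamma=2$ take $g=1$. For $\gamma=1$ take $g=(1-2\eta)g_0+2\eta$, where $g_0$ is a fixed smooth density vanishing on $[0,1/2]^d$. All $p_\omega$ belong to the class in question. Changing one sign changes $p_\omega$ on one small cube only, by an amount of order $N^{-d}\eta^\gamma$ in squared Hellinger distance. Choose $N\asymp n^{1/(\gamma s+d)}$ so that this amount is at most $1/n$. Assouad's lemma \cite[Theorem 2.12]{Tsybakov} then gives a risk of order at least $\eta^\gamma$, which proves (i).

For (ii), the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsybakov} gives $2^{N^d/8}$ densities $p_\omega$ at mutual distance at least $c'N^{-\gamma s/2}$. Each lies within $O(n^{-\gamma s/(2\gamma s+2d)})$ of the model. By Lemmas \ref{lem:stab} and \ref{lem:entropy}, the model has a Hellinger $1/n$-net of log-cardinality $O(S\log n)$. Take $N=\lfloor c''n^{1/(\gamma s+d)}\rfloor$ with $c''$ small. Then these densities have distinct nearest net points, and so $S\log n\gtrsim N^d$.
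\end{proof}

\section{Discussion and future work}

Likelihood-trained neural ODEs are minimax-optimal over H\"older classes on the cube, at every smoothness and in every dimension. In particular, the time dependence of the velocity field carries no cost in the rate, and no penalty on the trajectories is needed to achieve this.

Some questions remain. We do not know whether maximum likelihood with real weights is consistent when no constraint at all is placed on the flow. Theorem \ref{thm:Ck}, unlike the results for networks, is restricted to $k>d/2$. Unbounded domains are not treated. Finally, the estimators studied here are near-global maximizers of the likelihood with exact ODE solutions. Our results give no guarantee for gradient-based training or for time discretization.

\appendix

\section{Remaining proofs on flows}\label{app:flows}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
We may assume $\eta>0$. Fix $x$ and write $X=X^f(x,t)$, $Y=X^g(x,t)$ and $e=Y-X$. Let $A(t)=\nabla_xf(X,t)$ and $V(t)=\nabla_xX^f(x,t)$, so that $\dot V=AV$ and $\|V(t)V(u)^{-1}\|\le R^2$. Since $D$ is convex, Taylor's formula gives
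\[
|\dot e-Ae|\le\sup_D|f(\cdot,t)-g(\cdot,t)|+\tfrac R2|e|^2 .
\]
By variation of constants,
\[
|e(t)|\le R^2\Big(\eta+\frac R2\int_0^t|e(u)|^2\,du\Big).
\]
As long as $|e|\le2R^2\eta$ on $[0,t]$, the right-hand side is at most $R^2\eta(1+2R^5\eta)\le\frac75R^2\eta$. By continuity, $|e|\le2R^2\eta$ on all of $[0,1]$. The function $\dv f(\cdot,t)$ is $dR$-Lipschitz, so \eqref{eq:liouville} yields
\[
|\log p_f(x)-\log p_g(x)|\le2\Lip(\log\rho)R^2\eta+\eta+2dR^3\eta\le C_\rho R^3\eta .
\]

For the second claim, let $\tilde A=\nabla_xg(Y,t)$ and $\tilde V=\nabla_xX^g(x,t)$. Then $\|\tilde A-A\|\le R^{-2}/5+2R^3\eta\le\frac35R^{-2}$. The matrix $U=V^{-1}\tilde V$ solves $\dot U=V^{-1}(\tilde A-A)VU$ with $U(0)=I$. The coefficient in this equation has norm at most $3/5$. Hence $\|U^{\pm1}\|\le e^{3/5}<2$ and $\|\tilde V^{\pm1}\|\le2R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
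Fix $l$ and let $i=i(l)$. The flux $v_l$ vanishes at $x_i=0$ and $x_i=1$, so $\xi_l\in\cV$. Let $Y_u$ be the flow of $\xi_l$, which changes only the $i$-th coordinate. Put $F_u(x)=\int_0^{x_i}\pi_{l,u}\,dx_i$. Since $\partial_uF_u=-v_l$ and $\partial_iF_u=\pi_{l,u}$, the quantity $F_u(Y_u(x))$ does not depend on $u$. Differentiating $F_u(Y_u(x))=F_0(x)$ gives
\[
\partial_i(Y_u)_i=\frac{\pi_{l-1}(x)}{\pi_{l,u}(Y_u(x))},\qquad\partial_k(Y_u)_i=\frac{\partial_kF_0(x)-(\partial_kF_u)(Y_u(x))}{\pi_{l,u}(Y_u(x))}\quad(k\ne i).
\]
The first identity shows that $Y_1$ pushes $\pi_{l-1}$ forward to $\pi_l$. Hence $(T^{f^\circ})^\sharp\tilde\rho=p$.

All $\pi_{l,u}$ are bounded below by $1/\Theta$ and have $C^j$ norm at most $\Theta$. The two identities therefore bound the entries of $\nabla Y_u$ and of its inverse by $2\Theta^2$. The flow of $f^\circ$ is a composition of at most $2d$ such maps, so $\Lambda(f^\circ)\le C\Theta^{4d}$. Finally, $\|v_l\|_{C^j}\le2\Theta$ and $\beta'\in W^{2,\infty}(\R)$. The quotient rule gives the last bound.
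\end{proof}

\section{Neural network approximation theory}\label{app:NN}

\subsection{Rounded splines}

\begin{proof}[Proof of Lemma \ref{lem:spline}]
Extend $q$ to $\R^d$ with $\|q\|_{\cC^s(\R^d)}\le C$ \cite[Chapter VI]{Stein}. We use three standard properties of cardinal B-splines \cite{Schumaker}. The translates $\mathbf b(\cdot-\nu)$ form a nonnegative partition of unity. Differentiating a spline amounts to differencing its coefficients and lowering the degree. And there is a finitely supported array $(a_\mu)$ such that
\[
\sum_\nu\Big(\sum_\mu a_\mu P(\nu+\mu)\Big)\mathbf b(y-\nu)=P(y)
\]
for all polynomials $P$ of degree less than $m$.

Let $c_\nu=\sum_\mu a_\mu q((\nu+\mu)/J)$. Comparing $q$ locally with its Taylor polynomial of degree $\lceil s\rceil-1$ gives
\[
\Big|q(x)-\sum_\nu c_\nu\mathbf b(Jx-\nu)\Big|\le C_4\eps
\]
for some integer constant $C_4$. The mixed differences satisfy $|\Delta^\alpha c_\nu|\le CJ^{-\min\{|\alpha|,s\}}$ for $|\alpha|\le m$. For $|\alpha|\le s$ this follows from the mean value theorem, and for $|\alpha|>s$ from the same Taylor expansion.

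Set $z_\nu=\lceil c_\nu/\eps\rceil+C_4+1$. The partition of unity gives $q+\eps\le\tilde q\le q+(2C_4+2)\eps$. Since $\eps z_\nu-c_\nu=O(\eps)$, we also have $|\Delta^\alpha(\eps z_\nu)|\le CJ^{-\min\{|\alpha|,s\}}$. The cases $\alpha=0$ and $\alpha=me_1$ give the bounds on $z$. The cases $|\alpha|\le2$ give the bounds on the derivatives of $\tilde q$.
\end{proof}

\subsection{Elementary network operations}

\textbf{(R1) Arithmetic.} We have $y^2=\sigma(y)+\sigma(-y)$ and $4xy=(x+y)^2-(x-y)^2$. So products, and in particular the identity, are computed exactly by networks of constant size. Identity layers allow us to equalize depths. It follows that a bounded number of compositions and parallelizations preserves representability. We may also run $Cw$ networks of constant size in parallel, or apply an affine map between spaces of dimension at most $Cw$ whose entries are bounded by $w^C$. A fixed $C^1$ piecewise polynomial is a polynomial plus a finite combination of terms $\sigma(y-y_0)(y-y_0)^k$, $k\ge0$. Hence it is representable.

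\medskip\noindent
\textbf{(R2) Integer parts.} For an integer $1\le P\le w^C$ there is a representable function $\fl_P$ on $\R$ such that
\[
\fl_P(y)=\lfloor y/P\rfloor\qquad\text{whenever }0\le y\le w^C\text{ and }(y\bmod P)\in[0,P-1].
\]
In particular, this holds for all integers $y$ in that range. To see it, perform long division in base $w$. Suppose the current remainder $y'$ lies in $[0,Pw^{k+1})$ and $y'\equiv y\pmod P$. Then $y'$ avoids all intervals $(aPw^k-1,aPw^k)$, $a\in\Z$. So the next digit is
\[
\lfloor y'/(Pw^k)\rfloor=\sum_{a=1}^{w-1}\theta(y'-aPw^k+1).
\]
Subtract $Pw^k$ times this digit from $y'$ and continue. A bounded number of stages suffices.

\medskip\noindent
\textbf{(R3) Tables.} For integers $a,k$ we have $\mathbf 1\{a=k\}=\theta(a-k+1)-\theta(a-k)$. So the indicator vector $\mathbf e(a)$ of an integer $0\le a\le Cw$ is representable. Now consider any table $(c_a)_{0\le a\le Cw^2}$ with $|c_a|\le w^C$. Write $a=wa_1+a_2$ using (R2), and arrange the table as a matrix $\mathbf C$. Then $c_a=\mathbf e(a_1)^\top\mathbf C\,\mathbf e(a_2)$, so $a\mapsto c_a$ is representable. After a linear numbering of the indices, the same holds for arrays on integer boxes with at most $Cw^2$ points.

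\subsection{Compressed arrays and spline evaluation}

Let $Q=\{-m,\dots,J\}^d$. For an array $c$ on $Q$, write $\bar c_\nu=\sum_{k=-m}^{\nu_1}c_{(k,\nu_2,\dots,\nu_d)}$.

\begin{lemma}\label{lem:array}
Let $z,z'$ be integer arrays on $\Z^d$, bounded by $w^C$, with $|\Delta_1^mz|,|\Delta_1^mz'|\le C_5$ for an integer constant $C_5\ge1$. Let $c_\nu=z_\nu z'_\nu$. Then $\nu\mapsto c_\nu$ and $\nu\mapsto\bar c_\nu$ are representable on $Q$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\log w/\log(2C_5+1)\rfloor$, so that $1\le\ell\le J$ for large $w$. Cut each row of $Q$ in the first direction into segments of $\ell$ consecutive indices; the last segment may protrude from $Q$. There are at most $CJ^d/\ell\le Cw^2$ segments. From $\nu$, rule (R2) computes the number of its segment and its position within the segment.

Call the values of $\Delta_1^mz$ on a segment its \emph{pattern}. There are at most $(2C_5+1)^\ell\le w$ possible patterns, which we number. For every segment, store the following in tables as in (R3):
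\begin{itemize}
\item the $m$ consecutive values of $z$, and of $z'$, that start at the first index of the segment;
\item the numbers of the patterns of $z$ and $z'$;
\item the sum of $c$ over the earlier segments of the same row.
\end{itemize}
A pattern is a linear function of the indicator vector of its number, and this vector has length at most $w$. The recursion defining $\Delta_1^m$ expresses all $\ell$ values of $z$ on the segment linearly in the initial values and the pattern. The coefficients are bounded by $2^{m\ell}\le w^C$. The same applies to $z'$. Next, $\ell$ parallel products give all values of $c$ on the segment. A linear map, together with the stored sum, gives all values of $\bar c$ there. The inner product with the indicator vector of the position of $\nu$ selects $c_\nu$ and $\bar c_\nu$.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $\psi_1,\dots,\psi_d$ be fixed $C^1$ piecewise polynomials supported in $[0,m+1]$, and let $c$ be representable on $Q$. Then
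\begin{equation}\label{eq:form}
F(x)=\sum_{\nu\in Q}c_\nu\prod_{i=1}^d\psi_i(Jx_i-\nu_i)
\end{equation}
is representable on $D$.
\end{lemma}

\begin{proof}
Let $P=m+5$ and $\psi_i^+=\psi_i(\cdot-1)$, which is supported in $[1,P-3]$. We first claim that, for $0\le y\le w^C$,
\begin{equation}\label{eq:periodic}
\psi_i^+(y\bmod P)=\psi_i^+\big(y-P\fl_P(y)\big)\;\theta\big(y-P\fl_P(y+2)\big).
\end{equation}
Write $y'=y\bmod P$. If $y'\le P-1$, the first factor on the right equals $\psi_i^+(y')$. If that factor is nonzero, then $1\le y'\le P-3$. In this case $\fl_P(y+2)=\lfloor y/P\rfloor$, and the second factor is $\theta(y')=1$. If instead $y'>P-1$, then $\fl_P(y+2)=\lfloor y/P\rfloor+1$. The second factor is then $\theta(y'-P)=0$, and the left-hand side vanishes too. This proves \eqref{eq:periodic}, so its left-hand side is representable.

Split \eqref{eq:form} into the $P^d$ residue classes of $\nu$ modulo $P$. Choose representatives $\mu\in\{-m-P+1,\dots,-m\}^d$ and put $y_i=Jx_i-\mu_i+1\ge1$. Let $\hat c$ be a network representing $c$. For $x\in D$, the part of the sum with $\nu\equiv\mu$ equals
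\[
\hat c\big(\mu_1+P\fl_P(y_1),\dots,\mu_d+P\fl_P(y_d)\big)\prod_{i=1}^d\psi_i^+(y_i\bmod P).
\]
Indeed, if the product is nonzero, every $\fl_P(y_i)$ is exact. The argument of $\hat c$ is then the only index of the class that contributes at $x$, and it lies in $Q$. If the product is zero, no index contributes, and the value of $\hat c$ is irrelevant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
On $D$ we have
\[
\tilde q(x)^2=\eps^2\sum_{\mu:\,\max_i|\mu_i|<m}\ \sum_{\nu\in Q}z_\nu z_{\nu+\mu}\prod_{i=1}^db(Jx_i-\nu_i)\,b(Jx_i-\nu_i-\mu_i).
\]
So, for either value of $\gamma$, the density $p$ is a linear combination of at most $C$ functions $F$ of the form \eqref{eq:form}, with coefficients in $[0,1]$. In each of them, $c_\nu=z_\nu z'_\nu$, where $z'$ is a shift of $z$ if $\gamma=2$, and $z'\equiv1$ if $\gamma=1$. The $\psi_i$ come from a fixed finite list and are supported in $[0,m]$. By Lemmas \ref{lem:array} and \ref{lem:eval}, $F$ is representable.

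Let $\bar\psi_1(y)=\int_{y-1}^y\psi_1$, which is supported in $[0,m+1]$, and put
\[
\bar F(x)=\frac1J\sum_{\nu\in Q}\bar c_\nu\,\bar\psi_1(Jx_1-\nu_1)\prod_{i=2}^d\psi_i(Jx_i-\nu_i).
\]
Since $\bar\psi_1'=\psi_1-\psi_1(\cdot-1)$, summation by parts gives $\partial_1\bar F=F$ on $D$. The same two lemmas show that $\bar F$ is representable. Hence so is $\int_0^{x_1}F\,dx_1=\bar F(x)-\bar F(0,x_2,\dots,x_d)$. This proves the case $i=1$.

For $i\ge2$, integrating $x_1,\dots,x_{i-1}$ out of $F$ leaves a function of the form \eqref{eq:form} in the remaining $d-i+1$ variables. Its coefficient array has at most $CJ^{d-1}\le Cw^2$ entries, each bounded by $w^C$. This array and its partial sums in the direction $i$ are representable by (R3). Applying Lemma \ref{lem:eval} and the same antiderivative formula, now in the variables $x_i,\dots,x_d$, completes the proof.
\end{proof}

\end{document}
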